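\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ct}{ct}
\newcommand{\te}[1]{\underline{#1}}

\title{Admissibility and Normal $p$-Subgroups in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a finite group admissible over a field $F$ if it is the Galois group over $F$ of a maximal subfield of a central division $F$-algebra. Let $F$ be any field of characteristic $p$ whose Brauer group has nonzero $p$-torsion. We show that a group $G$ with a normal $p$-Sylow subgroup $P$ is admissible over $F$ if and only if $G/P$ is. If $[F:F^p]=p$, or if $F$ is Henselian with perfect residue field, the same holds for every normal $p$-subgroup $P$. In these cases this answers a question of T\^an. The proof rests on an extension to arbitrary embedding problems with $p$-group kernel of Saltman's theorem on the splitting fields of cyclic $p$-algebras.
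\end{abstract}

\section{Introduction}
The problem of deciding which finite groups are admissible over a given field goes back to Schacher \cite{Sch68}. Over a global field of characteristic $p$ he found strong restrictions on the Sylow subgroups at the primes other than $p$. Analogous restrictions hold over semi-global fields \cite{HHK11} and over two-dimensional complete local domains \cite{NP10}. The prime $p$ itself behaves differently. Saltman \cite{Sal77} proved that in characteristic $p$ a cyclic division algebra of degree $p^n$ is a crossed product for every group of order $p^n$. As a result, all $p$-groups are admissible over a field $F$ of characteristic $p$ as soon as $\Br(F)[p]\neq 0$.\\

One would like to know whether a $p$-group is equally harmless as a normal subgroup $P$ of a larger group $G$. Over global function fields, admissibility does pass from $G/P$ to $G$; see Stern \cite{Ste86} for Sylow subgroups and T\^an \cite{Tan11} in general. This result depends on Schacher's criterion, and so on class field theory. In Question 3.2 of \cite{Tan11}, T\^an asked whether it remains true over other fields of characteristic $p$. For equicharacteristic semi-global fields with algebraically closed residue field, a positive answer follows from the classification of Davidov \cite{Dav23}, which is obtained by patching.\\

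The main result of this paper answers the question for every field when $P$ is a Sylow subgroup, and for two large classes of fields when $P$ is arbitrary.

\begin{theorem*}[Theorem \ref{main}]
Let $F$ be a field of characteristic $p$ with $\Br(F)[p]\neq 0$, and let $P$ be a normal $p$-subgroup of a finite group $G$. Assume one of the following:
\begin{enumerate}
\item[i.] $P$ is a $p$-Sylow subgroup of $G$,
\item[ii.] $[F:F^p]=p$, or
\item[iii.] $F$ has a Henselian valuation with perfect residue field.
\end{enumerate}
Then $G$ is admissible over $F$ if and only if $G/P$ is admissible over $F$.
\end{theorem*}

The hypothesis on the Brauer group is necessary, since without it no group of order divisible by $p$ is admissible. Condition (ii) holds for function fields of curves over perfect fields, and condition (iii) holds for higher local fields. We do not know whether the conclusion holds when none of the three conditions is imposed.\\

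The theorem is deduced from a splitting result that is valid over all fields of characteristic $p$ (Theorem \ref{splitting}). Suppose that $E/F$ is Galois with group $G/P$, that $|P|=p^n$, and that $a\in F\setminus F^p$. We show that any finite set of classes in $\Br(E)$ that are split by $E(a^{1/p^n})$ is also split by a weak solution of the embedding problem $G\to\Gal(E/F)$. The closest earlier results concern the case $E=F$. They are Saltman's theorem, and a theorem of Chapman, Florence and McKinnie \cite{CFM23} that treats several classes and cyclic $P$.\\

The new difficulty is that $G/P$ may act irreducibly on $P$, so that the extension cannot be built in steps of degree $p$. We instead construct an elementary abelian extension all at once, by successive approximation along the powers of the augmentation ideal of its group ring. To do so we express the splitting condition as an equation involving a splitting function and an operator $\psi$, both of which are borrowed from Dwork \cite{Dwo60}. The obstructions to solving it are constant terms of Laurent polynomials, as in the unit root formulas of Adolphson and Sperber \cite{AS12}. Each obstruction is removed by forcing new points to split, in the spirit of the Scholz--Reichardt method, and a lacunary choice of exponents ensures that this does not disturb the earlier steps.\\

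Section \ref{symbols} reviews symbols and embedding problems. In Section \ref{criterionsection} we derive the splitting criterion, and in Section \ref{perturbationsection} we control its behavior under perturbation. Section \ref{constructionsection} contains the construction and the proof of the splitting theorem. The main result is proved in Section \ref{mainsection}.

\section{Symbols and Embedding Problems}\label{symbols}
All fields in this paper have characteristic $p>0$. In this section we fix notation and collect the classical facts about $p$-algebras that we need.

\begin{notation}
For a commutative $\mathbb{F}_p$-algebra $A$, let $W_n(A)$ be the ring of Witt vectors of length $n$. We write $\varphi$ for its Frobenius endomorphism, and $\te{x}=(x,0,\dots,0)$ for $x\in A$. The vector $p^j\te{x}$ has $x^{p^j}$ in position $j$ and zeros elsewhere. Hence, for $u=(u_0,\dots,u_{n-1})$,
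\begin{equation}\label{frobenius}
\varphi^n(u)=\sum_{j=0}^{n-1}p^j\,\te{u_j}^{\,p^{n-j}}.
\end{equation}
If two Witt vectors agree in their first $i\geq 1$ components, then their $p$-th powers agree in their first $i+1$ components, and so do their multiples by $p$. In \eqref{frobenius} we may therefore replace $\te{u_j}$ by any vector with initial component $u_j$.

Let $\Gal_F$ be the absolute Galois group of a field $F$. For a character $\chi:\Gal_F\to\mathbb{Q}/\mathbb{Z}$ and $a\in F^\times$, let $(\chi,a)\in\Br(F)$ be the class of the corresponding cyclic algebra. Artin--Schreier--Witt theory attaches a character $\chi_w$ to each $w\in W_n(F)$, and every character killed by $p^n$ arises in this way. We put $[w,a)=(\chi_w,a)$.
\end{notation}

\begin{theorem}[Chapter VII of \cite{Alb39}, Chapter 9 of \cite{GS17}, and \cite{MM91}]\label{classical}
Let $F$ be a field, $w\in W_n(F)$ and $a\in F^\times$.
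\begin{enumerate}
\item[i.] The symbol $[w,a)$ is additive in $w$ and multiplicative in $a$. It satisfies $[\varphi(w),a)=[w,a)$ and $[\te{a},a)=0$.
\item[ii.] If $a\notin F^p$, then the classes split by $F(a^{1/p^n})$ are exactly the symbols $[u,a)$ with $u\in W_n(F)$.
\item[iii.] Every class killed by $p^n$ is split by $F^{1/p^n}$, and is a sum of symbols $[u,b)$ with $u\in W_n(F)$ and $b\in F^\times$.
\item[iv.] The group of characters of $\Gal_F$ of $p$-power order is divisible, and so is the $p$-primary part of $\Br(F)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rankone}
Suppose that $[F:F^p]=p$ and $a\in F\setminus F^p$. For every finite separable extension $E/F$ we have $E^{1/p^n}=E(a^{1/p^n})$. So every class in $\Br(E)$ that is killed by $p^n$ has the form $[w,a)$ with $w\in W_n(E)$. In particular, the index of a $p$-primary class equals its period.
\end{remark}

\begin{lemma}\label{vanishing}
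If $u\in W_n(F)$, $a\in F^\times$, and $i$ is an integer prime to $p$, then $[\te{a}^i\varphi^n(u),a)=0$.
\end{lemma}

\begin{proof}
By \eqref{frobenius} it suffices to show that $p^j[\te{c},a)=0$, where $c=a^iu_j^{p^{n-j}}$ and $u_j\neq 0$. We have
\[0=[\te{c},c)=i\,[\te{c},a)+p^{n-j}[\te{c},u_j).\]
Multiplication by $p^j$ kills the last term, and $i$ is invertible modulo $p^n$.
\end{proof}

\begin{definition}
An embedding problem over $F$ is a surjection of finite groups $\pi:G\to H=\Gal(E/F)$, where $E/F$ is a finite Galois extension. A weak solution is a continuous homomorphism $\rho:\Gal_F\to G$ such that $\pi\rho$ is the restriction map. Its solution field is the fixed field $L$ of $\ker\rho$.
\end{definition}

The solution field contains $E$, and $\Gal(L/F)$ is isomorphic to the image of $\rho$. Let $P=\ker\pi$. Up to conjugation by $P$, weak solutions correspond to $G$-Galois $F$-algebras $\mathcal{B}$ equipped with an $H$-equivariant isomorphism $\mathcal{B}^P\cong E$. As an $E$-algebra, $\mathcal{B}$ is a product of copies of $L$.

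\section{A Splitting Criterion}\label{criterionsection}
In this section we give a sufficient condition for an elementary abelian extension of a rational function field to split a symbol $[w,t)$. We fix $n\geq 1$ and put $q=p^n$. Operators on a ring act on its group rings coefficient by coefficient. We begin with a version of Dwork's splitting function that takes values in a group ring.

\begin{lemma}\label{dwork}
Let $\langle\sigma\rangle$ be a group of order $p$, let $z$ be an indeterminate, and put $s=z-z^p$. There are a polynomial $\theta\in(\mathbb{Z}/q)[\langle\sigma\rangle][X]$ and an element $\xi\in W_n(\mathbb{F}_p[z])[\langle\sigma\rangle]$ of augmentation $1$ such that
\[\xi=\theta(\te{s})\,\varphi(\xi),\qquad \theta(0)=1,\qquad \theta\equiv 1+(\sigma-1)X \pmod{(\sigma-1)^2}.\]
\end{lemma}

\begin{proof}
The map $(\mathbb{Z}/q)[X]\to W_n(\mathbb{F}_p[s])$ given by $X\mapsto\te{s}$ is injective. Its image $\mathcal{O}$ is stable under $\varphi$, and it contains $\varphi^n(W_n(\mathbb{F}_p[s]))$ by \eqref{frobenius} and the comment following it. Note also that $\sigma-1$ is nilpotent, so elements of augmentation $1$ are units.

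Let $\tau$ be the automorphism $z\mapsto z+1$. Its ring of invariants in $W_n(\mathbb{F}_p[z])$ is $W_n(\mathbb{F}_p[s])$. The trace of $z^{p-1}$ under $\langle\tau\rangle$ is $-1$, so the trace of $\te{z}^{p-1}$ is a unit, and some $u\in W_n(\mathbb{F}_p[z])$ has trace $1$. Put
\[\xi_0=\sum_{j=0}^{p-1}\tau^j(u)\,\sigma^{-j},\qquad \xi_1=\varphi^n(\xi_0).\]
Both have augmentation $1$, and $\tau(\xi_i)=\sigma\xi_i$. Hence $\xi_0/\varphi(\xi_0)$ is fixed by $\tau$, and $\xi_1/\varphi(\xi_1)$ has coefficients in $\mathcal{O}$.

The image of $\xi_1$ in $\mathbb{F}_p[z][\langle\sigma\rangle]/(\sigma-1)^2$ is $1+\zeta(\sigma-1)$, where $\tau(\zeta)=\zeta+1$. Thus $\zeta-z\in\mathbb{F}_p[s]$. Lift this element to $\eta\in\mathcal{O}$ and put $\xi=\xi_1\cdot(1-\eta(\sigma-1))$. Then $\xi/\varphi(\xi)$ has coefficients in $\mathcal{O}$, so it equals $\theta(\te{s})$ for a unique polynomial $\theta$, of augmentation $1$. Its image in $\mathbb{F}_p[z][\langle\sigma\rangle]/(\sigma-1)^2$ is $1+s(\sigma-1)$. This gives the congruence, because $p(\sigma-1)$ is divisible by $(\sigma-1)^2$. Finally, setting $z=0$ gives $\theta(0)=1$, since $\varphi$ is the identity on $W_n(\mathbb{F}_p)$.
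\end{proof}

\begin{notation}\label{setup}
Let $\ell$ be a perfect field and $W=W_n(\ell)$. Let $V=\langle\sigma_1\rangle\times\dots\times\langle\sigma_n\rangle$ be elementary abelian of order $q$, and let $I$ be the augmentation ideal of $W[V]$. Then $pI\subseteq I^2$, and $I^\nu=0$ for some $\nu\geq1$. Since $q=0$ in $W$, the element $N=\sum_{\sigma\in V}\sigma$ lies in $I$. This is the point at which the order of $V$ is matched with the length of the Witt vectors.

On $W((T))$ define
\[\varphi\Big(\sum c_iT^i\Big)=\sum\varphi(c_i)T^{pi},\qquad \psi\Big(\sum c_iT^i\Big)=\sum\varphi^{-1}(c_{pi})T^i.\]
These satisfy $\psi(\varphi(g)h)=g\psi(h)$. Let $\Lambda\subset W((T))$ be the ring obtained from $W[T^{\pm1}]$ by inverting $1-\te{x}T$ for all $x\in\ell^\times$. If $Q$ is a product of such factors, then $\varphi(Q)\equiv Q^p$ modulo $p$, so $\varphi(Q)$ is a unit of $\Lambda$. Also $Q$ divides $\varphi^n(Q)$, so every element of $\Lambda$ has the form $g/\varphi^n(Q)$ with $g\in W[T^{\pm1}]$. It follows that $\Lambda$ is stable under $\varphi$ and $\psi$. We write $\mathcal{L}=W[T^{\pm1}][V]\subset\Lambda[V]$.

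For $f=(f_1,\dots,f_n)\in\ell[t^{\pm1}]^n$, choose lifts $\tilde f_i\in W[T^{\pm1}]$ and define
\[\Phi_f=\prod_{i=1}^n\theta_i(\tilde f_i^{\,q})\in 1+I\mathcal{L},\qquad \Psi_f(y)=\psi(\Phi_f\,y)\quad\text{for }y\in\Lambda[V].\]
Here $\theta_i$ is the polynomial of Lemma \ref{dwork} with $\sigma=\sigma_i$. The elements $\tilde f_i^{\,q}$ do not depend on the choice of lifts. Lastly, let $L_f=\ell(t)(z_1,\dots,z_n)$, where $z_i-z_i^p=f_i$.
\end{notation}

\begin{proposition}\label{criterion}
Let $w\in W$ and $f\in\ell[t^{\pm1}]^n$. If $wN\in(\Psi_f-1)\Lambda[V]$, then $L_f$ splits $[w,t)$.
\end{proposition}

\begin{proof}
Map $\Lambda$ to $W_n(L_f)$ by $T\mapsto\te{t}$. This map commutes with $\varphi$ and sends $\tilde f_i^{\,q}$ to $\te{f_i}^q$. For each $i$, substitute $z=z_i^q$ and $\sigma=\sigma_i$ in the element $\xi$ of Lemma \ref{dwork}. The product of the results is an element $\Xi\in W_n(L_f)[V]$ of augmentation $1$ with
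\[\Xi=\Phi_f\,\varphi(\Xi).\]
For $b\in W_n(L_f)[V]$, put $\langle b\rangle=[b_1,t)\in\Br(L_f)$, where $b_1$ is the coefficient of the identity of $V$. This is additive in $b$, and $\langle\varphi(b)\rangle=\langle b\rangle$.

We claim that $\langle u\,\varphi(\Xi)\rangle=0$ whenever $u\in\Lambda[V]$ and $\psi(u)=0$. We have $\varphi(\Xi)=\varphi(U)\varphi^n(\Xi)$ with $U=\prod_{j=0}^{n-2}\varphi^j(\Phi_f)$, and $\psi(u\,\varphi(U))=0$. Write $u\,\varphi(U)=g/\varphi^n(Q)$ with $g\in\mathcal{L}$. Then $\psi(g)=0$, so only exponents prime to $p$ occur in $g$. Since $\varphi$ is bijective on $W$, we obtain a finite sum
\[u\,\varphi(\Xi)=\sum_{p\nmid i}T^i\varphi^n(u_i\,\Xi),\qquad u_i\in\Lambda[V].\]
The claim now follows from Lemma \ref{vanishing}.

Given $y\in\Lambda[V]$, we apply the claim to $u=\Phi_fy-\varphi(\Psi_f(y))$ and find that
\[\langle y\,\Xi\rangle=\langle\Phi_f\,y\,\varphi(\Xi)\rangle=\langle\varphi(\Psi_f(y)\,\Xi)\rangle=\langle\Psi_f(y)\,\Xi\rangle.\]
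The hypothesis therefore gives $\langle wN\Xi\rangle=0$. Since $\Xi$ has augmentation $1$ we have $N\Xi=N$, and $\langle wN\rangle=[w,t)$.
\end{proof}

\section{Behavior under Perturbation}\label{perturbationsection}
We will solve the equation of Proposition \ref{criterion} modulo increasing powers of $I$, changing $f$ at every step. In this section we show that suitable changes of $f$ preserve the progress already made. We keep Notation \ref{setup}. For a finite set $S\subset\ell^\times$ we put $Q_S=\prod_{x\in S}(1-\te{x}T)$.

\begin{lemma}\label{perturbation}
Let $f\in\ell[t^{\pm1}]^n$, let $S\subset\ell^\times$ be finite, let $y_1,\dots,y_r\in Q_S^{-1}\mathcal{L}$, and let $d\geq 0$. There is an integer $M\geq 1$ with the following property. If $h\in\ell[t]^n$ has degree at most $d$ and $h(1/x)=0$ for all $x\in S$, then $f'=f+t^Mh$ satisfies
\[(\Psi_{f'}-\Psi_f)(y_j)\in(\Psi_{f'}-1)\mathcal{L}\qquad\text{for }1\leq j\leq r.\]
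\end{lemma}

\begin{proof}
For the moment let $M\geq1$ be arbitrary. Lift each $h_i$ to a polynomial $\tilde h_i\in W[T]$ of degree at most $d$ that is divisible by $Q_S$. The difference $\Phi_{f'}-\Phi_f$ is a fixed polynomial in the $\tilde f_i$ and the $T^M\tilde h_i$, and each of its monomials involves at least one of the latter. So $g_j=(\Phi_{f'}-\Phi_f)y_j$ lies in $\mathcal{L}$. Moreover, there is a constant $C\geq1$, independent of $M$ and $h$, such that:
\begin{enumerate}
\item[i.] every exponent of $T$ in $\Phi_{f'}-1$ has the form $iM+e$ with $0\leq i\leq C$ and $|e|\leq C$, and
\item[ii.] every exponent of $T$ in $g_j$ has the form $iM+e$ with $1\leq i\leq C$ and $|e|\leq C$.
\end{enumerate}

We now choose $M$. For an integer $B\geq 1$, consider the expressions
\begin{equation}\label{exponent}
\sum_{\mu=0}^{\lambda}p^{u_\mu}(i_\mu M+e_\mu)
\end{equation}
in which $\lambda<\nu$, $0=u_0<u_1<\dots<u_\lambda<\nu B$, $0\leq i_\mu\leq C$, $|e_\mu|\leq C$ and $i_0\geq 1$. Each of them vanishes for at most one value of $M$, and their number is bounded by a polynomial in $B$. The number of $M\geq 1$ with $\nu C(M+1)<p^B$ grows exponentially in $B$. We can therefore fix $B$ and $M$, independently of $h$, so that $\nu C(M+1)<p^B$ and none of the expressions \eqref{exponent} is zero.

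Put $\kappa=\nu B$. We have $(\Psi_{f'}-\Psi_f)(y_j)=\psi(g_j)\in\mathcal{L}$, and an element of $\mathcal{L}$ that is killed by a power of $\Psi_{f'}$ lies in $(\Psi_{f'}-1)\mathcal{L}$. So it suffices to prove the vanishing of
\[\Psi_{f'}^{\kappa-1}(\psi(g_j))=\psi^\kappa\Big(g_j\prod_{u=1}^{\kappa-1}\varphi^u(\Phi_{f'})\Big).\]
Write each factor of the product as $1+\varphi^u(\Phi_{f'}-1)$ and expand. Since $I^\nu=0$, a nonzero term uses the second summand fewer than $\nu$ times. Hence every exponent $\omega$ of $T$ inside the parentheses is of the form \eqref{exponent}.

Set $u_{\lambda+1}=\kappa$. The $\lambda+1\leq\nu$ differences $u_{\mu+1}-u_\mu$ add up to $\nu B$, so one of them is at least $B$. For this $\mu$, let $\omega'$ be the sum of the terms of \eqref{exponent} with index at most $\mu$. Then $\omega'\neq 0$ by the choice of $M$, while
\[|\omega'|\leq\nu C(M+1)p^{u_\mu}<p^{u_{\mu+1}},\qquad \omega\equiv\omega'\pmod{p^{u_{\mu+1}}}.\]
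Thus $\omega$ is not divisible by $p^\kappa$, and $\psi^\kappa$ kills the corresponding term.
\end{proof}

\section{Constructing Solutions}\label{constructionsection}
In this section we prove the splitting theorem. We first treat elementary abelian kernels over a rational function field with perfect constant field. The general case then follows by specialization and induction.

\subsubsection*{Solving the Equation}
We keep Notation \ref{setup}, and suppose that $\ell$ is a finite Galois extension of an infinite perfect field $k$, with group $H$. Suppose also that $H$ acts on $V$. We identify $V$ with $\mathbb{F}_p^n$ using the basis $\sigma_1,\dots,\sigma_n$, and let $\mathcal{V}\subseteq\ell^n=\ell\otimes_{\mathbb{F}_p}V$ be the space of invariants for the diagonal action of $H$. By Galois descent, $\ell\otimes_k\mathcal{V}=\ell^n$.

\begin{proposition}\label{solving}
Let $c\in\ell^n$ and $w_1,\dots,w_r\in W$. There is an element $f\in c+\mathcal{V}[t^{\pm1}]$ such that $w_jN\in(\Psi_f-1)\Lambda[V]$ for all $j$.
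\end{proposition}

\begin{proof}
No nonzero linear form with coefficients in $\mathbb{F}_p$ vanishes on $\mathcal{V}$. Since $k$ is infinite, we can choose $v\in\mathcal{V}$ whose coordinates are linearly independent over $\mathbb{F}_p$. By Moore's determinant, the vectors $v,v^p,\dots,v^{p^{n-1}}$ span $\ell^n$, where powers are taken in each coordinate.

Call a finite set $S\subset\ell^\times$ separated if the elements $\gamma(x)$, for $(\gamma,x)\in H\times S$, are pairwise distinct. We prove the following statement by induction on $e\geq 1$.
\begin{itemize}
\item[$(*_e)$] There are $f\in c+vt^{-1}+\mathcal{V}[t]$, a separated set $S$, and $y_1,\dots,y_r\in Q_S^{-1}\mathcal{L}$, such that $f(1/x)=0$ for all $x\in S$ and
\[g_j:=w_jN-(\Psi_f-1)(y_j)\in I^e\mathcal{L}\qquad\text{for all }j.\]
\end{itemize}
The statement $(*_\nu)$ implies the proposition. For $(*_1)$ we take $f=c+vt^{-1}$, $S=\emptyset$ and $y_j=0$, using that $N\in I$. Now assume $(*_e)$.\\

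\noindent\textit{The Obstruction}\\

The group $J=I^e/I^{e+1}$ is an $\ell$-vector space on which $\varphi$ acts bijectively. For $g\in I^e\mathcal{L}$, let $\ct(g)$ be the class of the constant term of $g$ in $J/(\varphi-1)J$. For any $f'$, the operator $\Psi_{f'}$ acts on $I^e\mathcal{L}/I^{e+1}\mathcal{L}$ as $\psi$. Each nonconstant monomial is killed by a power of $\psi$, and $\psi$ acts on constants as $\varphi^{-1}$. Therefore
\begin{equation}\label{obstruction}
\ct(g)=0\quad\Longrightarrow\quad g\in(\Psi_{f'}-1)\mathcal{L}+I^{e+1}\mathcal{L}.
\end{equation}

For $u\in\ell^n$ put $\iota(u)=\sum_i\te{u_i}(\sigma_i-1)$. The group $J$ is generated by the elements $m\,\iota(u)$, where $m$ is a product of $e-1$ factors of the form $\sigma_i-1$. In $J$ these are additive in $u$, and $\varphi(m\,\iota(u))=m\,\iota(u^p)$. If $u=\sum_i b_iv^{p^i}$, then $m\,\iota(u)$ is congruent modulo $(\varphi-1)J$ to $m\,\iota(bv)$ with $b=\sum_i b_i^{1/p^i}$. So we can write
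\begin{equation}\label{terms}
\ct(g_j)=\sum_{\mu}m_{j\mu}\,\iota(b_{j\mu}v),\qquad b_{j\mu}\in\ell^\times,
\end{equation}
with finitely many products $m_{j\mu}$ as above.\\

\noindent\textit{The Contribution of a Split Point}\\

For $x\in\ell^\times$, the element
\[\varepsilon_x=\frac{\te{x}T}{1-\te{x}T}=\sum_{i\geq 1}\te{x}^iT^i\]
is fixed by $\psi$. Suppose that $f'\in vt^{-1}+\ell[t]^n$ and $f'(1/x)=0$. Then lifts of the $f'_i$ take values in $pW$ at $T=\te{x}^{-1}$, and their $q$-th powers vanish there. Since $\theta(0)=1$, the Laurent polynomial $\Phi_{f'}-1\in I\mathcal{L}$ vanishes there too, and so $(\Phi_{f'}-1)\varepsilon_x\in I\mathcal{L}$. The constant term of $(f'_i)^q\sum_{j\geq1}x^jt^j$ is $(xv_i)^q$. By the congruence in Lemma \ref{dwork}, the constant term of $(\Phi_{f'}-1)\varepsilon_x$ is therefore $\iota((xv)^q)$ modulo $I^2$. For $m$ as above, we conclude that
\[(\Psi_{f'}-1)(m\,\varepsilon_x)=m\,\psi\big((\Phi_{f'}-1)\varepsilon_x\big)\]
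lies in $I^e\mathcal{L}$, and that
\begin{equation}\label{contribution}
\ct\big((\Psi_{f'}-1)(m\,\varepsilon_x)\big)=m\,\iota(xv).
\end{equation}

\noindent\textit{The Inductive Step}\\

For each term of \eqref{terms} in turn, choose $x_{j\mu}\in\ell$ and put $x'_{j\mu}=x_{j\mu}-b_{j\mu}$. We require that all these elements be nonzero, distinct and outside $S$, and that together with $S$ they form a separated set $S'$. Since $b_{j\mu}\neq0$, at each stage this asks that finitely many nonzero polynomials in the conjugates $(\gamma(x_{j\mu}))_{\gamma\in H}$ do not vanish. Such a choice exists because $k$ is infinite, by the algebraic independence of field automorphisms.

Put $d=|H|\,|S'|$, and let $M$ be given by Lemma \ref{perturbation} for $f$, $S$, $y_1,\dots,y_r$ and $d$. The elements $1/x$ with $x\in S'$ are pairwise nonconjugate generators of $\ell/k$. So evaluation at them maps the polynomials in $k[t]$ of degree at most $d$ onto $\ell^{S'}$. Tensoring with $\mathcal{V}$, we find $h\in\mathcal{V}[t]$ of degree at most $d$ such that
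\[h(1/x)=-x^Mf(1/x)\qquad\text{for all }x\in S'.\]
Then $f'=f+t^Mh$ lies in $c+vt^{-1}+\mathcal{V}[t]$ and vanishes at $1/x$ for all $x\in S'$. Also $h(1/x)=0$ for $x\in S$. By Lemma \ref{perturbation} there are $y_j'\in y_j+\mathcal{L}$ with $w_jN-(\Psi_{f'}-1)(y_j')=g_j$. Put
\[y_j''=y_j'+\sum_\mu m_{j\mu}\big(\varepsilon_{x_{j\mu}}-\varepsilon_{x'_{j\mu}}\big)\in Q_{S'}^{-1}\mathcal{L}.\]
By \eqref{terms} and \eqref{contribution}, the element $w_jN-(\Psi_{f'}-1)(y_j'')$ lies in $I^e\mathcal{L}$ and is killed by $\ct$. By \eqref{obstruction}, adding a suitable element of $\mathcal{L}$ to each $y_j''$ gives $(*_{e+1})$.
\end{proof}

\begin{lemma}\label{rational}
Let $k$ be an infinite perfect field, and let $G\to H=\Gal(\ell/k)$ be an embedding problem whose kernel $V$ is elementary abelian of order $p^n$. Let $w_1,\dots,w_r\in W_n(\ell)$. Then the embedding problem $G\to\Gal(\ell(t)/k(t))$ has a weak solution whose solution field splits every $[w_j,t)$.
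\end{lemma}

\begin{proof}
Let $H$ act on $V$ by conjugation. A field of characteristic $p$ has cohomological $p$-dimension at most one (Section II.2.2 of \cite{Ser97}), so there is a weak solution $\rho_0:\Gal_k\to G$. Its restriction to $\Gal_\ell$ is a homomorphism to $V=\mathbb{F}_p^n$, defined by equations $z_i-z_i^p=c_i$ for some $c\in\ell^n$. Let $f$ be given by Proposition \ref{solving}.

Put $K=k(t)$ and consider the exact sequence of $\Gal_K$-modules
\[0\longrightarrow V\longrightarrow K^{\mathrm{sep}}\otimes V\xrightarrow{\ (1-\varphi)\otimes 1\ }K^{\mathrm{sep}}\otimes V\longrightarrow 0,\]
with the diagonal action. The element $f-c\in\mathcal{V}[t^{\pm1}]$ is invariant, so its coboundary is represented by a cocycle $\delta:\Gal_K\to V$. Then $\rho(\gamma)=\delta(\gamma)\rho_0(\gamma)$ defines a weak solution over $K$. Its restriction to $\Gal_{\ell(t)}$ is defined by the equations $z_i-z_i^p=f_i$, so its solution field is $L_f$. Now apply Proposition \ref{criterion}.
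\end{proof}

\subsubsection*{Passing to Arbitrary Fields}
The Frobenius map does not change a symbol or a separable extension. The next lemma uses this to return from the perfect closure of a field to the field itself.

\begin{lemma}\label{specialization}
Let $G\to H=\Gal(E/F)$ be an embedding problem, let $w_1,\dots,w_r\in W_n(E)$, and let $a\in F\setminus F^p$. Let $k$ be the perfect closure of $F$ and $\ell=Ek$. Suppose that $G\to\Gal(\ell(t)/k(t))$ has a weak solution whose solution field splits every $[w_j,t)$. Then $G\to\Gal(E/F)$ has a weak solution whose solution field splits every $[w_j,a)$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel, and let $\mathcal{A}_j$ be the cyclic Azumaya algebra of degree $p^n$ over $E[t^{\pm1}]$ defined by $w_j$ and $t$. Spreading out the given solution, we obtain a nonzero polynomial $g\in k[t]$ divisible by $t$, a $G$-Galois algebra $\mathcal{B}$ over $k[t,1/g]$, an $H$-equivariant isomorphism $\mathcal{B}^P\cong\ell[t,1/g]$, and isomorphisms
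\[\mathcal{A}_j\otimes_{E[t^{\pm1}]}\mathcal{B}\cong M_{p^n}(\mathcal{B}).\]
Since $k$ is perfect, we may take $g$ separable. All of these data are defined over $k_0=F^{1/p^{e-1}}$ for some $e\geq 1$.

Extend scalars along the embedding $k_0\to F$ given by $x\mapsto x^{p^e}$, keeping $t$ fixed. This embedding has image $F^p$. It turns $Ek_0$ into $E^p\otimes_{F^p}F=E$, compatibly with the action of $H$, and it turns $w_j$ into $\varphi^e(w_j)$. The polynomial $g$ becomes a separable polynomial over $F^p$. This polynomial does not vanish at $a$, because $a$ is inseparable over $F^p$. We may therefore set $t=a$. The result is a $G$-Galois $F$-algebra whose $P$-invariants are $E$, and which splits every $[\varphi^e(w_j),a)=[w_j,a)$.
\end{proof}

\begin{theorem}\label{splitting}
Let $G\to\Gal(E/F)$ be an embedding problem whose kernel $P$ has order $p^n$, and let $a\in F\setminus F^p$. Suppose that $\beta_1,\dots,\beta_r\in\Br(E)$ are split by $E(a^{1/p^n})$. Then there is a weak solution whose solution field splits every $\beta_j$.
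\end{theorem}

\begin{proof}
We may assume that $n\geq1$. By Theorem \ref{classical} we can write $\beta_j=[w_j,a)$ with $w_j\in W_n(E)$. The perfect closure $k$ of $F$ is infinite, since $F$ is imperfect. If $P$ is elementary abelian, the theorem follows from Lemmas \ref{rational} and \ref{specialization}.

Next suppose that $[F:F^p]=p$. By Remark \ref{rankone}, the hypothesis then says only that $p^n\beta_j=0$. We argue by induction on $n$. Let $P_1$ be the Frattini subgroup of $P$. It is normal in $G$, and $P/P_1$ is elementary abelian and nontrivial. The classes $|P_1|\beta_j$ are killed by $|P/P_1|$. So they are split by the solution field $E_1$ of a weak solution $\rho_1:\Gal_F\to G/P_1$. Let $G_1\subseteq G$ be the preimage of the image of $\rho_1$. The embedding problem $G_1\to\Gal(E_1/F)$ has kernel $P_1$, and the restrictions of the $\beta_j$ to $E_1$ are killed by $|P_1|$. By induction they are split by the solution field of a weak solution $\Gal_F\to G_1$. This is also a weak solution of the original problem.

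For general $F$, the previous paragraph applies to the field $k(t)$ and the classes $[w_j,t)$, because $[k(t):k(t)^p]=p$. Lemma \ref{specialization} completes the proof.
\end{proof}

Before turning to admissibility, we record the resulting form of Saltman's theorem, in which a constant group is replaced by any finite \'etale group scheme.

\begin{corollary}\label{groupschemes}
Let $D$ be a cyclic division algebra of degree $p^n$ with center $F$, and let $\mathcal{G}$ be a finite \'etale group scheme of order $p^n$ over $F$. Then $D$ has a maximal subfield whose spectrum is a $\mathcal{G}$-torsor. In particular, if $\phi\in F[X]$ is a separable additive polynomial of degree $p^n$, then $D$ has a maximal subfield $F(z)$ with $\phi(z)\in F$.
\end{corollary}

\begin{proof}
We may assume that $n\geq 1$. Write $[D]=[w,a)$. Then $a\notin F^p$, since otherwise a field of degree at most $p^{n-1}$ would split $D$. Choose a finite Galois extension $E/F$, with group $H$, over which $\mathcal{G}$ becomes a constant group $P$, and put $G=P\rtimes H$. The trace $W_n(E)\to W_n(F)$ is surjective, because its image is an ideal containing a unit. Choose $u\in W_n(E)$ of trace $w$, so that $[D]$ is the corestriction of $[u,a)$.

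By Theorem \ref{splitting} there is a $G$-Galois $F$-algebra $\mathcal{B}$ with $\mathcal{B}^P=E$ that splits $[u,a)$. Put $K=\mathcal{B}^H$. By Galois descent, $\mathcal{B}=K\otimes_FE$ and $\operatorname{Spec}K$ is a $\mathcal{G}$-torsor. Corestriction commutes with base change, so $K$ splits $D$. Since $\dim_FK=p^n$ is the index of $D$, the algebra $K$ is a field and embeds in $D$ as a maximal subfield. For the last statement take $\mathcal{G}=\ker\phi$. Its torsors are given by the equations $\phi(X)=b$ with $b\in F$.
\end{proof}

\section{Main Theorem}\label{mainsection}
We now apply Theorem \ref{splitting} to admissibility. Recall that the index of a Brauer class divides the degree of each of its finite splitting fields. Recall also that $G$ is admissible over $F$ exactly when some Galois field extension of $F$ with group $G$ splits a class of index $|G|$.

\begin{theorem}\label{main}
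Let $F$ be a field of characteristic $p$ with $\Br(F)[p]\neq 0$, and let $P$ be a normal $p$-subgroup of a finite group $G$. Assume one of the following:
\begin{enumerate}
\item[i.] $P$ is a $p$-Sylow subgroup of $G$,
\item[ii.] $[F:F^p]=p$, or
\item[iii.] $F$ has a Henselian valuation with perfect residue field.
\end{enumerate}
Then $G$ is admissible over $F$ if and only if $G/P$ is admissible over $F$.
\end{theorem}

\begin{proof}
In case (iii) we may assume that $P$ is the largest normal $p$-subgroup of $G$. Indeed, $G$ and $G/P$ have the same quotient by their largest normal $p$-subgroups, so the general statement follows by applying this special case to both. Put $H=G/P$, and write $|P|=p^n$ and $|H|=p^mh$ with $p\nmid h$. We may assume that $n\geq 1$.

The proof is organized as follows. We first set aside the part of the division algebra that is prime to $p$, which reduces each implication to the construction of one $p$-primary Brauer class. We then construct these classes in each of the three cases.\\

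\noindent\textit{Reduction to the $p$-Primary Part}\\

Suppose that $G$ or $H$ is admissible, by means of a division algebra $D$ with maximal subfield $L_0$. Put $E=L_0^P$ in the first case and $E=L_0$ in the second. Then $E/F$ is Galois with group $H$, and $E\subseteq D$. The prime-to-$p$ component $\alpha'$ of $[D]$ has index $h$. It is split by $E$, because $[L_0:E]$ is a power of $p$. It suffices to prove the following.
\begin{enumerate}
\item[(a)] If $G$ is admissible, there is a class $\alpha_0\in\Br(F)$ of index $p^m$ that is split by $E$.
\item[(b)] If $H$ is admissible, there are $a\in F\setminus F^p$ and a class $\alpha\in\Br(F)$ of index $p^{n+m}$ that is split by $E(a^{1/p^n})$.
\end{enumerate}
In the situation of (a), $E$ splits $\alpha_0+\alpha'$, which has index $|H|$, so $H$ is admissible. In the situation of (b), Theorem \ref{splitting} gives a weak solution $\rho$ of $G\to\Gal(E/F)$ whose solution field $L$ splits $\alpha$. Then $L$ splits $\alpha+\alpha'$, which has index $|G|$. So $|G|$ divides $[L:F]$, the map $\rho$ is surjective, and $G$ is admissible.\\

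\noindent\textit{Normal Sylow Subgroups}\\

Suppose that $m=0$. For (a) take $\alpha_0=0$. For (b), Theorem \ref{classical} provides a nonzero class $(\chi,a)$ with $\chi$ of order $p$, and a character $\tilde\chi$ with $p^{n-1}\tilde\chi=\chi$. Necessarily $a\notin F^p$. The class $\alpha=(\tilde\chi,a)$ has period $p^n$ and is split by $F(a^{1/p^n})$, so its index is $p^n$. This proves case (i). In the other two cases we may now assume that $m\geq 1$.\\

\noindent\textit{Fields with $[F:F^p]=p$}\\

By Remark \ref{rankone}, index and period agree for $p$-primary classes. Let $\beta$ be the $p$-primary component of $[D]$. In the situation of (a), $\beta$ has period $p^{n+m}$, and its restriction to $E$ is killed by $[L_0:E]=p^n$. So we may take $\alpha_0=p^n\beta$.

In the situation of (b), $\beta$ has period $p^m>1$ and is split by $E$. Choose $\alpha$ with $p^n\alpha=\beta$. It has period $p^{n+m}$, and its restriction to $E$ is killed by $p^n$. By Remark \ref{rankone}, it is split by $E(a^{1/p^n})$ for any $a\in F\setminus F^p$. This proves case (ii).\\

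\noindent\textit{Henselian Fields}\\

Let $k$ be the residue field of $F$ and $\Gamma$ its value group. The ramification group of $E/F$ is a normal $p$-subgroup of $H$, so it is trivial. Hence the inertia group has order prime to $p$, and the residue extension $\overline{E}/k$ is Galois of degree exactly divisible by $p^m$.

The valuation extends to $D$. Let $\Gamma_D$ be its value group and $Z$ the center of the residue division algebra $\overline{D}$. Since $k$ is perfect, Proposition 1.7 of \cite{JW90} says that $Z/k$ is Galois and that $\Gal(Z/k)$ is a quotient of the finite abelian group $\Gamma_D/\Gamma$. Since $Z$ is perfect, the degree of $\overline{D}$ over its center is prime to $p$. The compositum $\overline{E}Z$ is a subfield of $\overline{D}$, so $[\overline{E}:\overline{E}\cap Z]=[\overline{E}Z:Z]$ is prime to $p$. It follows that $\overline{E}\cap Z$ contains an abelian extension $K/k$ of degree $p^m$. Write the character group of $\Gal(K/k)$ as a direct sum of nontrivial cyclic groups $\langle\chi_1\rangle\oplus\dots\oplus\langle\chi_r\rangle$. The $p$-torsion of $\Gamma_D/\Gamma$ embeds in $\Gamma/p\Gamma$, so $r\leq\dim_{\mathbb{F}_p}\Gamma/p\Gamma$. Choose $a_1,\dots,a_r\in F^\times$ whose values are linearly independent in $\Gamma/p\Gamma$. In particular $a_1\notin F^p$.

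Choose a character $\tilde\chi_1$ of $\Gal_k$ with $p^n\tilde\chi_1=\chi_1$. The groups $\langle\tilde\chi_1\rangle$ and $\langle\chi_1\rangle$ have the same subgroup of order $p$, so the sum $\langle\tilde\chi_1\rangle+\langle\chi_2\rangle+\dots+\langle\chi_r\rangle$ is also direct. View all of these as unramified characters of $\Gal_F$, and put
\[\alpha_0=\sum_{i=1}^r(\chi_i,a_i),\qquad \alpha=(\tilde\chi_1,a_1)+\sum_{i=2}^r(\chi_i,a_i).\]
A tensor product of cyclic algebras formed from linearly disjoint unramified cyclic $p$-extensions, and from elements whose values are independent in $\Gamma/p\Gamma$, is a division algebra (Section 4 of \cite{JW90}). So $\alpha_0$ has index $p^m$ and $\alpha$ has index $p^{n+m}$.

Each $\chi_i$ vanishes on $\Gal_E$, so $E$ splits $\alpha_0$. This proves (a). Over $E$ the class $\alpha$ becomes $(\tilde\chi_1,a_1)$, and the restriction of $\tilde\chi_1$ to $\Gal_E$ is killed by $p^n$. So $E(a_1^{1/p^n})$ splits $\alpha$. This proves (b), and with it case (iii).
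\end{proof}

As an application, we determine all the admissible groups over an iterated Laurent series field.

\begin{corollary}
Let $F=k((t_1))\cdots((t_d))$, where $k$ is algebraically closed of characteristic $p$ and $d\geq 2$. A finite group $G$ is admissible over $F$ if and only if it has a normal $p$-Sylow subgroup $P$ and $G/P$ is abelian of rank at most $2\lfloor d/2\rfloor$.
\end{corollary}

\begin{proof}
The field $F$ is Henselian with residue field $k$ and value group $\mathbb{Z}^d$. So every finite Galois group over $F$ has a normal $p$-Sylow subgroup with abelian quotient. The symbol $[t_1^{-1},t_2)$ of degree $p$ is nonzero. By Theorem \ref{main}, it remains to decide which abelian groups $A$ of order prime to $p$ are admissible, and this follows from the theory of totally ramified division algebras in \cite{TW87}.

If $D$ has degree prime to $p$, then $\Gamma_D/\mathbb{Z}^d$ carries a nondegenerate alternating pairing. Its rank is therefore even, and it is at most $d$. The Galois group of a Galois subfield of $D$ is isomorphic to a subgroup of $\Gamma_D/\mathbb{Z}^d$, so it has rank at most $2\lfloor d/2\rfloor$. Conversely, let $A=\prod_{i=1}^{2s}\mathbb{Z}/m_i$ with $2s\leq d$. The tensor product of the symbol algebras $(t_{2i-1},t_{2i})$ of degrees $m_{2i-1}m_{2i}$, for $1\leq i\leq s$, is a division algebra. It has the maximal subfield $F(t_1^{1/m_1},\dots,t_{2s}^{1/m_{2s}})$, whose Galois group is $A$.
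\end{proof}

\begin{thebibliography}{HHK11}

\bibitem[AS12]{AS12} A. Adolphson and S. Sperber, \emph{On unit root formulas for toric exponential sums}, Algebra Number Theory 6 (2012), 573--585.

\bibitem[Alb39]{Alb39} A. A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc. Colloq. Publ. 24, 1939.

\bibitem[CFM23]{CFM23} A. Chapman, M. Florence and K. McKinnie, \emph{Common splitting fields of symbol algebras}, Manuscripta Math. 171 (2023).

\bibitem[Dav23]{Dav23} Y. Davidov, \emph{Admissibility over semi-global fields in the bad characteristic case}, arXiv:2308.12893.

\bibitem[Dwo60]{Dwo60} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960), 631--648.

\bibitem[GS17]{GS17} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem[HHK11]{HHK11} D. Harbater, J. Hartmann and D. Krashen, \emph{Patching subfields of division algebras}, Trans. Amer. Math. Soc. 363 (2011), 3335--3349.

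\bibitem[JW90]{JW90} B. Jacob and A. Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra 128 (1990), 126--179.

\bibitem[MM91]{MM91} P. Mammone and A. Merkurjev, \emph{On the corestriction of $p^n$-symbol}, Israel J. Math. 76 (1991), 73--79.

\bibitem[NP10]{NP10} D. Neftin and E. Paran, \emph{Patching and admissibility over two-dimensional complete local domains}, Algebra Number Theory 4 (2010), 743--762.

\bibitem[Sal77]{Sal77} D. J. Saltman, \emph{Splittings of cyclic $p$-algebras}, Proc. Amer. Math. Soc. 62 (1977), 223--228.

\bibitem[Sch68]{Sch68} M. Schacher, \emph{Subfields of division rings, I}, J. Algebra 9 (1968), 451--477.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[Ste86]{Ste86} L. Stern, \emph{On the admissibility of finite groups over global fields of finite characteristic}, J. Algebra 100 (1986).

\bibitem[T\^an11]{Tan11} N. D. T\^an, \emph{Embedding problems with local conditions and the admissibility of finite groups}, arXiv:1102.3984.

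\bibitem[TW87]{TW87} J.-P. Tignol and A. Wadsworth, \emph{Totally ramified valuations on finite-dimensional division algebras}, Trans. Amer. Math. Soc. 302 (1987), 223--250.

\end{thebibliography}
\end{document}
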